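# Electric Dominance in the Charge Splitting of Elliptic Flow: Exact Linear Response and the Role of Retardation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first-order electromagnetic splitting of all flow harmonics for a boost-invariant blast wave in an arbitrary field. The result includes the usual drift at freeze-out and the force acting afterwards. The transverse magnetic field on the plane $z=0$ drops out of the midrapidity splitting through second order, whatever its lifetime. For fast particles, the remainder of that field is suppressed by $T/m_T$. We also solve Maxwell's equations for suddenly stopped charge and bound its transverse electric field pointwise. For this field and the standard drag coefficient, the work done on a fast pion after freeze-out is at least $7\,\mathrm{GeV}/m_T$ times the drift contribution in the geometries considered. Finally, we obtain the high-$p_T$ splitting $\Delta v_2$ in closed form, with no adjustable field strength. Its terms are of the order of the measured splitting, and its sign depends on the freeze-out shape through retardation.

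## I. Introduction

At the lower energies of the RHIC Beam Energy Scan, negative pions have a larger elliptic flow than positive pions, by up to a few times $10^{-3}$ [1]. Coulomb repulsion by stopped protons was among the explanations suggested there.

The standard treatment of such effects adds a field-driven drift to the fluid velocity at freeze-out [2]. With it, Gürsoy *et al.* [3] traced the rapidity-even $\Delta v_2$ to the outward electric field. Panda [4], building on Ref. [5], compared the six field components numerically in a blast wave. He found that the transverse electric field dominates and attributed this to its slower decay. After adjusting $E_x$ and $E_y$ to the data, he extrapolated a maximum mean field of about $0.01\,m_\pi^2$ at $\sqrt{s_{NN}}=7.7$ GeV. Recent studies address baryon stopping [6], the separate electric and magnetic responses of $v_1$ [7], and event-by-event $\Delta v_2$ [8]. The results for $\Delta v_2$ in Refs. [3–5,8] are numerical, and all of them switch the force off at freeze-out.

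The force after freeze-out is well studied for spectra [9], directed flow [10] and femtoscopy [11]. Sun, Greco and Plumari [12] related flow harmonics to mean momentum shifts, an idea we use below. Fields in expanding backgrounds are treated in Refs. [13–15], of which Ref. [13] stresses causality.

Here we derive electric dominance for arbitrary fields and calculate the magnetic correction to it. We also show that the drift can be a small part of the electric effect, and we calculate the larger part. To our knowledge, Eqs. (6), (14), (17), (20) and (22) are new.

Section II outlines the method, and Secs. III and IV describe the fluid and the fields. Section V derives the response, Sec. VI gives the results, and Sec. VII concludes. We set $\hbar=c=k_B=1$, absorb $e$ into fields and currents in Maxwell's equations, and write $\alpha=e^2/4\pi$.

## II. Formulation

The calculation has four steps.

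- We take a blast wave with sudden freeze-out and, as in Ref. [4], zero chemical potential.
- We construct the retarded field of the charge deposited by the collision.
- We linearize the spectrum in an arbitrary field. This step does not use the previous one, so it holds for any electric and chiral conductivity.
- We evaluate the response for fast pions and insert the retarded field.

## III. Fluid velocity modelling

Freeze-out occurs at proper time $\tau_f$ and temperature $T$, over a bounded region of the transverse coordinate $\mathbf r$. The four-velocity is $u^\mu=(\gamma\cosh\eta,\mathbf u,\gamma\sinh\eta)$, with $\gamma=\sqrt{1+\mathbf u^2}$. The response formula holds for any $\mathbf u(\mathbf r)$. For explicit results we use

$$
\mathbf u=u_0\frac{\mathbf r}{R(\phi)}(1+2c_2\cos2\phi),\qquad r<R(\phi)=R\Big(1-\frac{\epsilon_f}{2}\cos2\phi\Big). \tag{1}
$$

Reference [4] has $\epsilon_f=0$, $u_0=0.65$, $c_2=0.04$ and $T=78.5$ MeV. It also takes $\tau_f=4$ fm and $R=9$ fm. These two cancel in the unperturbed $v_2(p_T)$, so a fit to $v_2$ does not fix them.

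### A. Cooper–Frye formalism

With $\xi=\eta-y$, the unperturbed spectrum is [16]

$$
N\equiv\frac{dN}{d^2p_T\,dy}=\frac{\tau_f}{(2\pi)^3}\int d^2r\,d\xi\;m_T\cosh\xi\,f,\qquad
f=\frac1{e^{(m_T\gamma\cosh\xi-\mathbf p_T\cdot\mathbf u)/T}-1}. \tag{2}
$$

We write $\langle\cdots\rangle$ for the average over emission points with this weight, at fixed momentum and $y=0$.

For charge $q=\pm1$, the field changes the spectrum to $N(1+qh)$. Linearizing the definition of $v_n$ gives

$$
\Delta v_n\equiv v_n^{-}-v_n^{+}=-2\,\frac{\int d\phi\,N h\,(\cos n\phi-v_n)}{\int d\phi\,N}. \tag{3}
$$

The variance of $\cos n\phi$ is at most one, so $|\Delta v_n|\le2\max_\phi|h|$.

## IV. Electromagnetic field configurations

Reference [4] uses the fields of charges that cross a static conductor at the beam velocity $v_b$ [17]. In its Eqs. (5) and (6), $B_\phi$ is exactly $v_b$ times the first term of $E_r$, so these two decay at the same rate.

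The difference in lifetime comes from the second term of $E_r$. Far behind the charge, at distance $d$ from its path, this term is $-2\alpha\sigma e^{-\sigma(t-z/v_b)}/(v_bd)$. It is the inward field of a negative line charge induced in the conductor. The measured net charge at midrapidity is positive [18], so we construct the field of the stopped charge instead.

### A. Retarded field and its maximum

Let a unit charge arrive at $(t,z,\mathbf r)=(0,0,\mathbf r')$ with rapidity $\pm Y_b$ and leave with another rapidity. As in Refs. [3,4], it does not move transversely. Put $\mathbf d=\mathbf r-\mathbf r'$. In the frame moving with rapidity $\eta$, its Liénard–Wiechert potential is

$$
(A^\tau,A^\eta)=\alpha\,\frac{\big(\cosh(Y-\eta),\ \sinh(Y-\eta)\big)}{\sqrt{\tau^2\sinh^2(Y-\eta)+d^2}},\qquad \mathbf A_\perp=0. \tag{4}
$$

Here $Y$ is the outgoing rapidity for $d<\tau$ and the incoming rapidity for $d>\tau$.

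On the light cone $d=\tau$, we have $A^\tau=\alpha/\tau$ for every $Y$. The comoving field $\tilde{\mathbf E}_\perp=-\nabla A^\tau$ therefore has no delta function there, and

$$
\tilde{\mathbf E}_\perp=\frac{\alpha\cosh(Y-\eta)\,\mathbf d}{[\tau^2\sinh^2(Y-\eta)+d^2]^{3/2}},\qquad
\int_{-\infty}^\infty dY\,\tilde{\mathbf E}_\perp=\frac{2\alpha}{\tau}\frac{\mathbf d}{d^2}. \tag{5}
$$

Suppose the deposited charge per unit area and rapidity lies between $0$ and $\lambda(\mathbf r')$ for all $Y$. Let $\lambda\le\lambda_m$ and $Q=\int d^2r'\lambda$. Then, for any such stopping profile and at every point of the plane $z=0$,

$$
|\mathbf E_\perp|\le\min\Big\{4\alpha\lambda_m,\ \frac{2\alpha}{\tau}\sqrt{\pi\lambda_mQ}\Big\}+\frac{4Z\alpha\cosh Y_b}{3\sqrt3\,\tau^2\sinh^2Y_b}. \tag{6}
$$

To see this, take the component along any direction, and measure the angle $\theta$ of $\mathbf d$ from it. By Eq. (5), the deposited charge contributes $(2\alpha/\tau)\int d^2r'\rho\cos\theta/d$, for some $0\le\rho\le\lambda\,\Theta(\tau-d)$.

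- Filling the half-disc $d<\tau$, $\cos\theta>0$ with density $\lambda_m$ bounds the integral by $2\lambda_m\tau$.
- At fixed total charge, the integral is largest when $\rho=\lambda_m$ on a superlevel set of $\cos\theta/d$. This set is a disc $d<2a\cos\theta$ with $\pi a^2\lambda_m=Q$, and it gives $\pi a\lambda_m$. This is the argument of Ahlfors and Beurling [19].
- At most $2Z$ charges are seen at beam rapidity. Maximizing Eq. (5) over $d$ for each gives the last term.

For central Au+Au collisions at 7.7 GeV, the measured yields [18] give $Q\approx60$. Projecting a uniform sphere of radius 6.4 fm gives $\lambda_m\approx0.7\ \mathrm{fm}^{-2}$. With these inputs, $|\mathbf E_\perp|\le0.045\,m_\pi^2$ at $\tau=8$ fm. Unlike the mean field quoted in Ref. [4], this is a pointwise bound and uses no flow data.

### B. Rapidity plateau

Now let the deposited density equal $\lambda(\mathbf r')$ for $|Y|<L\le Y_b$, with equal shares from the two nuclei. Then $Q$ is the net charge per unit rapidity. Integrating Eq. (4) and letting $L\to\infty$ gives, up to a gauge transformation,

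$$
A^\tau=\frac{2\alpha}{\tau}\int_{d<\tau}d^2r'\lambda\ln\frac\tau d,\qquad
A^\eta=-\frac{2\alpha\eta}{\tau}Q_c,\qquad Q_c=\int_{d<\tau}d^2r'\lambda . \tag{7}
$$

The nonzero fields are

$$
\tilde{\mathbf E}_\perp=\frac{2\alpha}{\tau}\int_{d<\tau}d^2r'\lambda\,\frac{\mathbf d}{d^2},\qquad
E_z=\frac{2\alpha\eta}{\tau}\partial_\tau Q_c,\qquad
\tilde{\mathbf B}_\perp=\frac{2\alpha\eta}{\tau}\,\hat{\mathbf z}\times\nabla Q_c . \tag{8}
$$

As a check, the light-cone terms cancel in $\nabla\cdot\tilde{\mathbf E}_\perp+\tau^{-1}\partial_\eta E_z$, leaving $4\pi\alpha\lambda/\tau$. Without the restriction $d<\tau$, $\tilde{\mathbf E}_\perp$ is the analytic field of Barz *et al.* [9].

Transverse expansion can be added exactly if the number current per unit rapidity, $\mathbf j_\perp(\tau,\mathbf r)$, is a gradient. This includes every azimuthally symmetric radial expansion. The only change is

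$$\tilde{\mathbf E}_\perp\to\tilde{\mathbf E}_\perp-\frac{4\pi\alpha}{\tau}\int_0^\tau\mathbf j_\perp\, d\tau' .$$

Ampère's law holds by construction, Gauss's law by continuity, and Faraday's law because the addition is curl-free and independent of $\eta$. The addition vanishes wherever no charge has passed, so it does not affect a pion that stays ahead of the charge.

## V. Effect of EM fields

In this section the field is arbitrary. We assume only that it is smooth and falls off fast enough to differentiate under the integrals.

A particle with $y=0$ has the transverse velocity $\mathbf v=\mathbf p_T/m_T$. It feels the laboratory force $q\mathbf K$, where $\mathbf K=\mathbf E+\mathbf v\times\mathbf B$. Note that $\mathbf B_\perp$ appears only in $K_z$.

### A. Drift

The rest-frame force balance of Refs. [2,4] is $q\mathbf E+q\mathbf v_d\times\mathbf B=\mu m\,\mathbf v_d$. At first order it gives $\delta u^\mu=qF^{\mu\nu}u_\nu/\mu m$, and hence

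$$
\delta f=\frac{q\,f(1+f)}{\mu m\,T}\,u_\mu F^{\mu\nu}p_\nu=\frac{q\,t_d}{T}f(1+f)\big[\mathbf w\cdot\mathbf K_\perp-\gamma\sinh\eta\,K_z\big]. \tag{9}
$$

Here $\mathbf w=\gamma\cosh\eta\,\mathbf v-\mathbf u$ and $t_d=m_T/\mu m$. Using $\partial_\eta f=-f(1+f)m_T\gamma\sinh\eta/T$ and integrating the last term by parts, we find

$$
h_{\rm drift}=\frac{t_d}{T}\big\langle(1+f)\,\mathbf w\cdot\mathbf K_\perp\big\rangle-\frac{t_d}{m_T}\big\langle(\partial_\eta+\tanh\eta)K_z\big\rangle . \tag{10}
$$

### B. Flight after freeze-out

A particle emitted at $t_f=\tau_f\cosh\eta$ moves along $\mathbf r+\mathbf v(t-t_f)$ at fixed $z$. It gains the transverse momentum $q\mathbf I$, with $\mathbf I=\int_{t_f}^\infty\mathbf K_\perp dt$, and a rapidity $\delta y$. Conservation of particle number gives

$$
\delta N=-q\,\nabla_{p_T}\cdot\big(N\langle\mathbf I\rangle\big)-N\langle\partial_y\delta y\rangle , \tag{11}
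$$

where $\partial_y$ is taken at fixed $\xi$.

For the first term, define $P_{ij}=\delta_{ij}-v_iv_j$ in the transverse plane, so that $\partial v_i/\partial p_j=P_{ij}/m_T$. Then

$$
\nabla_{p_T}\ln(m_Tf)=\frac{\mathbf v}{m_T}-\frac{(1+f)\mathbf w}{T},\qquad
\nabla_{p_T}\cdot\mathbf I=\frac1{m_T}\int_{t_f}^\infty dt\,(t-t_f)P_{ij}\partial_iK_j . \tag{12}
$$

The explicit velocity dependence of $\mathbf v\times\hat{\mathbf z}B_z$ drops out because $P_{ij}$ is symmetric.

For the second term, go to the frame moving with the particle's rapidity $y$. There the path is independent of $y$. The fields are evaluated at $\eta+y$, and $\mathbf B_\perp$ becomes $\cosh y\,\mathbf B_\perp-\sinh y\,\hat{\mathbf z}\times\mathbf E_\perp$. Since $\delta y=\delta p_z/m_T$ in that frame,

$$
\partial_y\delta y\big|_{y=0}=\frac q{m_T}\int_{t_f}^\infty dt\,\big(\partial_\eta K_z-\mathbf v\cdot\mathbf E\big). \tag{13}
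$$

In Eq. (11), the $\mathbf v\cdot\mathbf E$ term cancels the $\mathbf v\cdot\mathbf I/m_T$ term from Eq. (12).

### C. Total response

For any quantity $g$ along the path, define $\mathcal S[g]=t_d\,g(t_f)+\int_{t_f}^\infty g\,dt$. Adding the drift and the flight gives

$$
\boxed{\,h=\frac1T\big\langle(1+f)\,\mathbf w\cdot\mathcal S[\mathbf K_\perp]\big\rangle-\frac1{m_T}\Big\langle\mathcal S[\partial_\eta K_z]+t_d\tanh\eta\,K_z+\int_{t_f}^\infty\! dt\,(t-t_f)P_{ij}\partial_iK_j\Big\rangle\,} \tag{14}
$$

This is exact at first order in the field, for every $p_T$ and mass. Dropping the time integrals recovers the model of Ref. [4]. In the $1/T$ term, the drift simply acts as an extra flight of duration $t_d$.

## VI. Results

### A. Electric dominance

Split the field as $F=F_e+F_o$, where $F_e$ is invariant under $z\to-z$ and $F_o$ changes sign. The whole of $\mathbf B_\perp$ at $z=0$, including the spectator $B_y$, belongs to $F_o$.

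The full nonlinear spectrum at $y=0$ is a functional $\mathcal N[qF_e,qF_o]$. Because the blast wave is reflection symmetric, $\mathcal N$ is even in its second argument. Therefore

$$N^+-N^-=\mathcal N[F_e,F_o]-\mathcal N[-F_e,F_o].$$

This vanishes identically when $F_e=0$, and otherwise $F_o$ first enters at order $F_eF_o^2$. The statement extends the rapidity-parity argument of Ref. [3] to all orders.

The part of $\mathbf B_\perp$ that is odd in $z$ does contribute, but it is absent from the $1/T$ term of Eq. (14). For every $p_T$ and $n$, its contribution obeys

$$
|\Delta v_n^{B_\perp}|\le\frac{2v}{m_T}\max_\phi\Big\langle\mathcal S\big[|\partial_\eta\mathbf B_\perp|\big]+t_d\,|\tanh\eta\;\mathbf B_\perp|\Big\rangle . \tag{15}
$$

Now consider particles faster than the fluid edge, and let $T/m_T\to0$ at fixed $v$ and $t_d$. The exponent $p\cdot u$ is smallest at $\eta=0$ and is strictly convex in $\mathbf u$. For small $c_2$ the range of $\mathbf u$ is convex, so there is a unique minimum, on the edge. Laplace's method replaces each average by its value there, with corrections of order $T$.

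Take the field to be radial up to a small anisotropy. The components of $\mathbf w$ and $\mathcal S[\mathbf K_\perp]$ normal to $\mathbf v$ are then both of first order, so their product can be dropped. Since $B_z$ does no work,

$$
h=\frac{W(\phi)}{T_*(\phi)}+O(T^0),\qquad W=\mathcal S[\mathbf v\cdot\mathbf E],\qquad \frac1{T_*}=\frac{\gamma-|\mathbf u|/v}{T}. \tag{16}
$$

The path is the radial ray that leaves the edge at azimuth $\phi$ in the plane $z=0$. By reflection symmetry about this ray, the azimuthal shift of the minimum matters only at second order in the anisotropies.

The magnetic correction follows in the same limit. At $z=0$ we have $\partial_\eta=t\,\partial_z$. If $B_z=0$, Ampère's law gives $(\mathbf v\times\partial_z\mathbf B)_z=-\mathbf v\cdot(\partial_t\mathbf E+\mathbf J)$, where $\mathbf J$ is the electric current density. Hence

$$
h_{B_\perp}=\frac1{m_T}\,\mathcal S\big[t\,\mathbf v\cdot(\partial_t\mathbf E+\mathbf J)\big]+O(T). \tag{17}
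$$

For example, if $\mathbf E\propto t^{-k}$ at fixed position and $\mathbf J=0$ on the path, the magnetic term is $-kT_*/m_T$ times the electric term. The lifetime of the midplane magnetic field appears nowhere. Electric dominance follows from reflection symmetry and the steepness of the spectrum.

### B. Splitting of the elliptic flow

From here on, $\gamma=\sqrt{1+u_0^2}$ and $\beta=u_0/\gamma$. Write $W=W_0+W_2\cos2\phi$. At first order in the anisotropies, Eq. (3) makes $\Delta v_2$ equal to minus the $\cos2\phi$ coefficient of $h$. Equations (1) and (16) give

$$
\Delta v_2=\frac{\gamma}{vT}\Big[2c_2\beta(1-\beta v)W_0-(v-\beta)W_2\Big]\ \xrightarrow{\,v\to1\,}\ \frac{2c_2\beta\,W_0-W_2}{T_*}, \tag{18}
$$

where now $T_*=T/(\gamma-u_0)$.

This accounts for the large and opposite effects of $E_x$ and $E_y$ found in Ref. [4]. Keeping only one Cartesian component of a radial field makes $W$ proportional to $\cos^2\phi$ or $\sin^2\phi$.

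It also shows why adjusting those components cannot determine the field strength. Rescaling them by $1\pm\delta$ adds $\delta\,W_0$ to $W_2$. Since $2c_2\beta=0.044$, a 10% adjustment is more than twice the flow-induced term.

### C. Flight compared with drift

We now insert the field (8). Let a source element lie a distance $X_0$ behind the emission point along the ray, and a distance $b$ to its side. Put $X=X_0+v(t-\tau_f)$ and $\zeta=v\tau_f-X_0+ib$.

The element contributes $(2\alpha/t)\,X/(X^2+b^2)$ to the field along the ray. It does so from the time $t_0=\max(\tau_f,t_*)$ onward. Here $t_*$ is the positive root of $t=|vt-\zeta|$, and is infinite if there is no such root. Since $X/(X^2+b^2)=\mathrm{Re}\,(vt-\zeta)^{-1}$,

$$
W_{\rm flight}=-2\alpha v\int d^2r'\lambda\;\mathrm{Re}\Big[\frac1\zeta\ln\Big(1-\frac{\zeta}{vt_0}\Big)\Big]. \tag{19}
$$

Suppose $X_0\ge D>0$ for every element. An element that contributes at freeze-out keeps contributing, and it satisfies

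$$\frac{X}{X^2+b^2}\ge\frac{X_0}{X}\,\frac{X_0}{X_0^2+b^2},\qquad \frac{X_0}{X}\ge\frac{D}{D+t-\tau_f}.$$

Elements that enter later add positive terms. The field along the ray is therefore at least $\tau_fD/[t(D+t-\tau_f)]$ times its freeze-out value. Integrating over time,

$$
\frac{W_{\rm flight}}{W_{\rm drift}}\ge\frac{1}{t_d}\,\frac{\tau_fD}{\tau_f-D}\ln\frac{\tau_f}{D}. \tag{20}
$$

The drag of Ref. [2], adopted in Ref. [4], is $\mu m=\frac\pi2\sqrt{6\pi}\,(255\ \mathrm{MeV})^2$. It gives $t_d=0.445\ \mathrm{fm}\times m_T/\mathrm{GeV}$. For charge deposited within a radius $R_0$, we have $D=R-R_0$ and obtain:

| $\tau_f$ (fm) | $R$ (fm) | $R_0$ (fm) | Lower bound in Eq. (20) |
|---|---|---|---|
| 4 | 9 | 6.4 | $7.1\ \mathrm{GeV}/m_T$ |
| 8 | 8 | 4.8 | $10.9\ \mathrm{GeV}/m_T$ |

With this drag, a calculation that ends at freeze-out misses most of the work. Evaluating the drag at 78.5 MeV instead would lengthen $t_d$ about tenfold and bring the bounds near one at $m_T=1$ GeV. The flight term itself is independent of the drag.

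### D. Sign for a circular freeze-out surface

Take $\epsilon_f=0$, $c_2>0$ and $R\ge\tau_f$, as in Ref. [4], and let $v\to1$. Let the charge lie in $r<R$ and be elongated out of plane, so that $\lambda=\lambda_0(r)-\lambda_2(r)\cos2\phi$ with $\lambda_2\ge0$.

At time $t$ the pion is at radius $s=R+t-\tau_f\ge t$. A ring of radius $r$ therefore acts on it only through an arc $|\theta|<\theta_c\le\pi/2$. The radial kernel on this arc is

$$g(\theta)=\frac1{2s}\Big[1+\frac{s^2-r^2}{s^2+r^2-2sr\cos\theta}\Big],$$

which is positive and decreasing. Integration by parts gives

$$\int_0^{\theta_c}g\cos2\theta\,d\theta=\tfrac12g(\theta_c)\sin2\theta_c-\tfrac12\int_0^{\theta_c}g'\sin2\theta\,d\theta\ge0 .$$

Thus $W_0\ge0$ and $W_2\le0$, and Eq. (18) gives $\Delta v_2\ge0$. In this geometry, positive stopped charge produces the observed sign without any adjustment.

### E. Closed form

Take $v\to1$, $R=\tau_f$, and a uniformly charged ellipse with semi-axes $a=R_0(1-\epsilon/2)$ along $x$ and $c=R_0(1+\epsilon/2)$ along $y$. We expand in $\varrho=R_0/\tau_f$.

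At first order in the anisotropies it suffices to take the ray $\phi=0$, where $W=W_0+W_2$. Put $\Delta=R(0)-\tau_f=-\tau_f\epsilon_f/2$ and $\ell=\mathrm{Re}\,\zeta=x'-\Delta$. Only elements with $\ell>0$ ever act on the pion, and for them $t_*=|\zeta|^2/2\ell$. The kernel of Eq. (19) is

$$-\mathrm{Re}\Big[\frac1\zeta\ln\Big(1-\frac\zeta{t_0}\Big)\Big]=\frac1{t_0}+\frac{\ell}{2t_0^2}+\frac{\ell^2-b^2}{3t_0^3}+\cdots .$$

For $\Delta=0$, the integrals of $1$, $\ell$ and $\ell^2-b^2$ over the half-ellipse are $\pi ac/2$, $2a^2c/3$ and $\pi ac(a^2-c^2)/8$. A small $\Delta$ changes the first two by $-2c\Delta$ and $-\pi ac\Delta/2$.

We have $t_0=\tau_f$ except in the sliver $0<\ell\lesssim b^2/2\tau_f$. There the kernel is $2\ell/b^2$, up to relative order $\varrho^2$. The sliver therefore reduces the integral by $\int_{-c}^c db\,b^2/4\tau_f^2=c^3/6\tau_f^2$.

With $\lambda=Q/\pi ac$, these terms add to

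$$
W_{\rm flight}=\frac{\alpha Q}{\tau_f}\Big[1+\frac{2a^2-c^2}{3\pi a\tau_f}+\frac{a^2-c^2}{12\tau_f^2}-\Big(\frac4{\pi a}+\frac1{2\tau_f}\Big)\Delta+\cdots\Big]. \tag{21}
$$

The leading term is half of what the field without the restriction $d<\tau$ would give. Substituting into Eq. (18) yields

$$
\boxed{\,\Delta v_2=\frac{\alpha Q}{\tau_fT_*}\Big[2c_2\beta\Big(1+\frac{\varrho}{3\pi}\Big)+\Big(\frac{5\varrho}{6\pi}+\frac{\varrho^2}{6}\Big)\epsilon-\Big(\frac{2}{\pi\varrho}+\frac14\Big)\epsilon_f\Big]\,} \tag{22}
$$

Each coefficient has relative corrections of order $\varrho^2$ and $T/m_T$. The drift, omitted here, is of relative order $t_d/\tau_f$. At fixed freeze-out parameters, the beam energy enters only through the measurable net charge $Q$.

The last term is enhanced by $1/\varrho$ because of retardation. A pion that leaves along the short axis starts closer to the centre, so the fields of more of the stopped charges can catch up with it.

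As an illustration, take the flow parameters of Ref. [4], for which $T_*=145$ MeV, together with $Q=30$, $\tau_f=8$ fm and $\varrho=0.6$. Then

$$
\Delta v_2\approx(1.7+8.2\,\epsilon-49\,\epsilon_f)\times10^{-3}. \tag{23}
$$

For $\epsilon=0.25$ and a circular surface this is $3.8\times10^{-3}$, of the order of the measured splitting. It changes sign at $\epsilon_f\approx0.08$, close to the values of about $0.1$ inferred from femtoscopy [20]. Agreement with data obtained on a circular surface is therefore not robust.

## VII. Summary and conclusions

Equation (14) gives the first-order response of a boost-invariant blast wave to any electromagnetic field, including the flight to the detector. It turns the electric dominance observed numerically in Ref. [4] into a general result. The midplane transverse magnetic field drops out through second order, and for fast particles the remaining magnetic term is suppressed by $T/m_T$.

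For stopped charge, Eq. (6) bounds the transverse electric field. Equation (20) shows that, with the standard drag, the work done after freeze-out exceeds the drift term. Equation (22) gives the resulting $\Delta v_2$ in terms of net charge, flow and geometry.

We do not claim that this mechanism explains the data. Equation (22) is asymptotic. Its corrections can be sizeable near $p_T=1$ GeV, where the emitting layer is about 2 fm deep, and wherever its three terms nearly cancel. The explicit fields of Sec. IV omit Ohmic currents, which are of higher order in $\alpha$. Boost invariance is crude at 7.7 GeV, and a tilted fireball would break the reflection symmetry used in Sec. VI A. Isospin gradients and resonance decays contribute separately. A comparison with data at all $p_T$ requires integrating Eq. (14) numerically, which we have not done.
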